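\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subseteq}
\def\<{\left\langle}
\def\>{\right\rangle}
\newcommand{\ddeg}{\operatorname{d}}

\title[Non-elusive properties]{Non-elusive properties of infinite graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A property of graphs is \emph{elusive} if no method of testing it by adjacency
queries can always reach a decision while leaving some pair unqueried.

Csern\'ak and Soukup proved that the monotone properties ``\emph{all degrees are
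at least $n$}'' and ``\emph{all components have at least $m$ vertices}'' are not
elusive on infinite vertex sets. They derived this from a general theorem on
braided graphs.

We give a short proof of their general theorem under weaker hypotheses. In
particular, the graph of allowed edges need not be braided: it is enough that
all of its degrees are infinite.
\end{abstract}

\maketitle

\section{Introduction}

Alice wants to find out whether a graph on a known vertex set has a property $R$.
She names pairs of vertices one at a time, and Bob tells her whether they are
edges. The property is \emph{elusive} if she has no strategy which always settles
the question with at least one pair left unasked.

For finite vertex sets the problem goes back to Rosenberg \cite{Ro}. According to
the Aanderaa--Karp--Rosenberg conjecture, all non-trivial monotone properties of
finite graphs are elusive. Rivest and Vuillemin \cite{RiVu} obtained a quadratic
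lower bound on the number of questions, and Kahn, Saks and Sturtevant
\cite{KaSaSt} verified the conjecture when the number of vertices is a prime
power.

Csern\'ak and Soukup \cite{CsSo} allowed infinite vertex sets and transfinite
sequences of questions. They showed that in this setting the following monotone
properties are not elusive for any $n\ge 1$ and $m\ge 2$:
\begin{enumerate}
\item[$(D_n)$] ``\emph{all degrees are at least $n$}'',
\item[$(C_m)$] ``\emph{all components have at least $m$ vertices}''
\end{enumerate}
(see Theorem \ref{tm:concrete}). Both results are instances of their theorem on
braided graphs (see Theorem \ref{tm:braided}). Later Elekes, K\'atay and Kocsis
\cite{ElKaKo} proved that for $D_1$ on a countably infinite vertex set Alice can
win even if she has only $\omega$ turns. Their result concerns a more restrictive
game and does not cover the general theorem, which is our subject here.

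In Section \ref{sc:main} we prove Theorem \ref{tm:main}, which contains both
theorems of Csern\'ak and Soukup. The proof consists of two short lemmas and one
case distinction, and it uses no earlier result.

Several ingredients come from \cite{CsSo}. Call a vertex \emph{good} if the edges
found so far already meet the requirement at that vertex. As in \cite{CsSo},
Alice wins once an unasked pair has two good ends (Lemma \ref{lm:pair}). She
first secures a good vertex, then postpones the pairs meeting a finite set, and
then acts according to how many vertices have become good.

The simplification comes from Lemma \ref{lm:one}. Alice never tries to make a
\emph{prescribed} vertex good. She takes a sufficiently large finite set and is
content with \emph{any one} of its elements. For this it suffices to put one pair
aside and ask the others in order type $\omega$. Two applications of this lemma
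make the covering sets, the induction on weights, and the substages and nested
cases of the original proof unnecessary.

\section{Basic notions and definitions}

We use the game of \cite{CsSo}. Let $H=\<V,E^*\>$ be a graph, whose edges are
called the \emph{allowed pairs}. An \emph{$H$-graph} is a graph $\<V,F\>$ with
$F\subs E^*$. A \emph{position} is a partition of $E^*$ into a set $E$ of
\emph{edges}, a set $N$ of \emph{nonedges} and a set $U$ of \emph{undetermined
pairs}. Its \emph{extensions} are the $H$-graphs $\<V,F\>$ with
$E\subs F\subs E\cup U$.

\begin{definition}
Let $R$ be a property of $H$-graphs. The game $\mbb E_{H,R}$ starts with
$U=E^*$. In each turn Alice asks a pair from $U$, and Bob moves it to $E$ or to
$N$. At limit ordinals we take the unions of the earlier sets $E$ and of the
earlier sets $N$. The game terminates at the first position where either all
extensions have $R$ or none has. Alice wins iff $U\ne\empt$ at that position.

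We say that $R$ is \emph{elusive in $H$} iff Alice has no winning strategy in
$\mbb E_{H,R}$.
\end{definition}

The instruction ``\emph{Alice asks $S$}'' means that she asks the undetermined
elements of $S$ one by one, following some well-ordering. Each of our
instructions will leave some undetermined pair untouched. Hence if the game
terminates while Alice is carrying one out, then she has won, and we shall not
mention this possibility again.

We write $\ddeg_E(v)$ for the degree of $v$ in $\<V,E\>$, and $[X,Y]$ for the set
of pairs $\{x,y\}$ with $x\in X$, $y\in Y$ and $x\ne y$. We work in ZFC.

\section{Non-elusive properties}\label{sc:main}

We begin with the two statements to be proved. Their numbers in \cite{CsSo} refer
to the arXiv version. The \emph{Tur\'an graph} $T_{\kappa,k}$ is the complete
$k$-partite graph with classes of size $\kappa$. In the \emph{Cantor graph}, two
finite $0$-$1$ sequences are adjacent iff one properly extends the other.

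\begin{theorem}[{\cite[Theorem 3.8]{CsSo}}]\label{tm:concrete}
Let $\kappa$ be an infinite cardinal and $2\le k<\omega$. If $H$ is $K_\kappa$,
$T_{\kappa,k}$ or the Cantor graph, then none of the properties $D_n$
$(n\ge 1)$ and $C_m$ $(m\ge 2)$ is elusive in $H$.
\end{theorem}

\begin{definition}
A set $L\subs V$ is \emph{covering} in $H=\<V,E^*\>$ iff all vertices outside $L$
have a neighbour in $L$. The graph $H$ is \emph{braided} iff every set of fewer
than $|V|$ vertices is disjoint from some finite covering set.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.12]{CsSo}}]\label{tm:braided}
Let $H=\<V,E^*\>$ be an infinite braided graph, let $n,K,M\in\omega$, and let
\[
w:V\times\mc P(E^*)\to n+1,\qquad W:V\times \mc P(E^*)\to[V]^{\le M}.
\]
Suppose that for all $a,b\in V$ and $E\subs E'\subs E^*$,
\begin{enumerate}
\item[(w1)] $w(a,\empt)=0$ and $w(a,E^*)=n$;
\item[(w2)] if $\ddeg_E(a)\ge K$, then $w(a,E)=n$;
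\item[(w3)] $w(a,E)=\max\{w(a,F):F\in[E]^{<\omega}\}$;
\item[(w4)]
\begin{enumerate}
\item[(i)] $a\in W(a,E)$, and if $b\in W(a,E)$, then $W(b,E)=W(a,E)$ and
$w(b,E)=w(a,E)$;
\item[(ii)] if $w(a,E)<w(a,E')$, then some pair in $E'\setm E$ meets $W(a,E)$.
\end{enumerate}
\end{enumerate}
Then the property ``$w(a,E)=n$ for all $a\in V$'' is not elusive in $H$.
\end{theorem}

We shall only need to know which vertices have the maximal weight $n$, and how
much one new edge can enlarge this set.

\begin{definition}\label{df:adm}
Given a graph $H=\<V,E^*\>$, a function $g:\mc P(E^*)\to\mc P(V)$ is
\emph{admissible} iff there is $M\in\omega$ such that for all $E\subs E^*$ and
$e\in E^*$,
\begin{enumerate}
\item[(g1)] $g(E)=\bigcup\{g(F):F\in[E]^{<\omega}\}$;
\item[(g2)] $g(E)$ contains each vertex $v$ for which $\ddeg_E(v)$ is infinite;
\item[(g3)] $|g(E\cup\{e\})\setm g(E)|\le M\cdot|e\setm g(E)|$.
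\end{enumerate}
We denote by $R_g$ the property ``$g(E)=V$''.
\end{definition}

By (g1), an admissible function is monotone. By (g3), one new edge adds at most
$2M$ vertices to $g(E)$, and it adds none if both of its ends are already in
$g(E)$.

\begin{theorem}\label{tm:main}
If $H$ is a non-empty graph all of whose degrees are infinite, and $g$ is
admissible, then $R_g$ is not elusive in $H$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:concrete} from Theorem \ref{tm:main}]
In each of the three graphs all degrees are infinite. For $D_n$, let $g(E)$ be
the set of vertices of degree at least $n$ in $\<V,E\>$. This function is
admissible with $M=1$.

For $C_m$, let $g(E)$ be the union of the components of $\<V,E\>$ with at least
$m$ vertices. Then (g1) and (g2) are clear. A vertex of
$g(E\cup\{e\})\setm g(E)$ lies in the $E$-component of an end of $e$. That
component has at most $m-1$ vertices, and so that end is not in $g(E)$. Hence
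(g3) holds with $M=m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:braided} from Theorem \ref{tm:main}]
Every covering set contains a given vertex $v$ or one of its neighbours. Since
$H$ is infinite and braided, it follows that $v$ has infinitely many neighbours.

Put $g(E)=\{a\in V:w(a,E)=n\}$. Then (w3) gives (g1), and (w2) gives (g2). Let
$a\in g(E\cup\{e\})\setm g(E)$. By (w4)(ii) there is $b\in e\cap W(a,E)$, and by
(w4)(i) we have $a\in W(b,E)$ and $w(b,E)=w(a,E)<n$. Thus
\[
g(E\cup\{e\})\setm g(E)\subs\bigcup\{W(b,E):b\in e\setm g(E)\},
\]
which gives (g3).
\end{proof}

It remains to prove Theorem \ref{tm:main}. Fix $H$, $g$ and $M$, and consider the
game $\mbb E_{H,R_g}$. In a position with edge set $E$, the vertices in $g(E)$ are
called \emph{good}. As $g$ is monotone, a good vertex stays good for the rest of
the game.

\begin{lemma}\label{lm:pair}
If both ends of an undetermined pair $e$ are good, then Alice can win.
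\end{lemma}

\begin{proof}
Alice asks $U\setm\{e\}$. If $E'$ is the resulting edge set, then the only
extensions are $\<V,E'\>$ and $\<V,E'\cup\{e\}\>$. Since $e\subs g(E')$, we have
$g(E'\cup\{e\})=g(E')$ by (g3). So the game terminates while $e$ is undetermined.
\end{proof}

\begin{lemma}\label{lm:one}
Suppose that $U$ is countably infinite and $X\in[V]^{2M+1}$. Then Alice can play
so that either she wins, or some vertex of $X$ is good after finitely many
further turns.
\end{lemma}

\begin{proof}
Alice fixes $e\in U$ and asks $U\setm\{e\}$ in order type $\omega$, stopping as
soon as $X$ contains a good vertex. Suppose that she never stops, and let $E'$ be
the edge set after these $\omega$ turns. Every finite subset of $E'$ was already
present after finitely many of them, so $X\cap g(E')=\empt$ by (g1). By (g3), at
most $2M$ vertices of $X$ belong to $g(E'\cup\{e\})$. Hence neither of the two
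extensions has $R_g$, and the game terminates while $e$ is undetermined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Assign to each vertex a countably infinite set of its neighbours, and let $V_0$
be the closure of a single vertex under this assignment. Then $V_0$ is countably
infinite, and each of its vertices has infinitely many neighbours in $V_0$.
Alice's strategy has three stages.

\medskip\noindent{\bf Stage 1.}
\emph{Alice asks $E^*\setm[V_0]^2$. Then she applies Lemma \ref{lm:one} to any
$2M+1$ vertices of $V_0$.}

Unless she wins, she obtains a good vertex $\ell\in V_0$, having asked only
finitely many pairs from $[V_0]^2$. So $U\subs[V_0]^2$, and each vertex of $V_0$
lies in infinitely many undetermined pairs. In particular, there is a set
$X\subs V_0\setm\{\ell\}$ of size $2M+1$ such that all pairs in
\[
Q=[\{\ell\},X]
\]
are allowed and undetermined.

\medskip\noindent{\bf Stage 2.}
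\emph{Alice asks all allowed pairs which are disjoint from $X$.}

Now every undetermined pair meets $X$, each vertex of $X$ still lies in
infinitely many undetermined pairs, and $Q$ is still undetermined. Let $E$ be the
edge set at this moment, and put $B=V\setm g(E)$.

\medskip\noindent{\bf Stage 3.} There are two cases.

\smallskip\noindent{\bf Case 1.} $B$ is finite.

\emph{Alice applies Lemma \ref{lm:one} to $X$.} Unless she wins, some $x\in X$ is
good after finitely many turns. Infinitely many pairs $\{x,y\}$ are still
undetermined, so one of them has $y\notin B$. Both ends of this pair are good,
and Alice wins by Lemma \ref{lm:pair}.

\smallskip\noindent{\bf Case 2.} $B$ is infinite.

\emph{Alice asks all undetermined pairs outside $Q$.} Let $E'$ be the resulting
edge set. If some $x\in X$ is now good, then she wins by Lemma \ref{lm:pair}
applied to $\{\ell,x\}$.

Otherwise $\ddeg_{E'}(x)$ is finite for all $x\in X$ by (g2). Every pair in
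$F=(E'\cup Q)\setm E$ meets $X$, so $F$ is finite. Adding the pairs of $F$ to $E$
one at a time and using (g3), we see that $g(E'\cup Q)$ contains at most
$2M\cdot|F|$ vertices of the infinite set $B$. Thus $g(E'\cup Q)\ne V$, and by
monotonicity no extension has $R_g$. The game terminates while $Q$ is
undetermined, so Alice wins.
\end{proof}

Some assumption on the degrees of $H$ is needed. If $H$ is an infinite star, then
$D_1$ requires all allowed pairs to be edges, and Bob wins by always answering
``yes''. Note also that our strategy may take more than $\omega$ turns even when
$H$ is countable, so it does not yield the result of \cite{ElKaKo} quoted in the
introduction.

\medskip
\noindent{\bf Problems.}
(1) In which infinite graphs $H$ is $D_1$ elusive?

\noindent(2) For which admissible functions $g$ on $K_\omega$ can Alice win
$\mbb E_{K_\omega,R_g}$ within $\omega$ turns?

\end{document}
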